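\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[The sharp Lieb-Thirring inequality on trees]{On the sharp Lieb-Thirring inequality for metric trees: a proof by planar drawing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Demirel and Harrell that Stubbe's monotonicity, and with it the Lieb-Thirring inequality with the classical constant, holds on metric trees. The tree is drawn in the complex plane with equal angles at every vertex, and the position in this drawing is the only auxiliary function needed. The proof involves no counting or averaging, does not differentiate eigenvalues, and quotes neither a trace identity nor a Weyl law.
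\end{abstract}

\maketitle

\section{Introduction}

This note concerns the negative eigenvalues $E_j(\alpha)$ of the Schr\"odinger operator
$$
H(\alpha)=-\alpha\frac{d^2}{dx^2}+V(x),\qquad \alpha>0,
$$
on a connected metric graph $\Gamma$ with finitely many edges, some of which may be half-lines. A vertex of degree one is a \emph{free end}, and all other vertices are \emph{interior}. Let $H_0^1(\Gamma)$ be the space of continuous functions that belong to $H^1$ on each edge and vanish at the free ends. Writing $t_\pm=\max(\pm t,0)$, we assume that $V$ is real and integrable on bounded sets, and that $V_-\in L^{5/2}(\Gamma)$. The operator $H(\alpha)$ is defined by closing the semibounded form
$$
h_\alpha[u,w]=\int_\Gamma\bigl(\alpha u'\overline{w}'+Vu\overline w\bigr)\,dx,\qquad h_\alpha[u]:=h_\alpha[u,u],
$$
on the compactly supported functions in $H_0^1(\Gamma)$. (A product of two derivatives does not depend on how the edges are oriented.) This produces Dirichlet conditions at the free ends and the Kirchhoff condition
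\begin{equation}\label{K}
\sum_{e\ni v}\partial_e u(v)=0
\end{equation}
at each interior vertex $v$, where $\partial_e$ is the derivative along the edge $e$ away from $v$.

On the real line, Lieb and Thirring \cite{LT} and Aizenman and Lieb \cite{AL} showed that for $\gamma\ge3/2$,
\begin{equation}\label{LT}
\alpha^{1/2}\sum_{E_j(\alpha)<0}|E_j(\alpha)|^\gamma\le L^{cl}_{\gamma,1}\int V_-^{\gamma+1/2}\,dx,
\qquad L^{cl}_{\gamma,1}=\frac1{2\pi}\int_\R(1-\xi^2)_+^\gamma\,d\xi .
\end{equation}
Stubbe \cite{St} discovered that for $\gamma\ge2$ the left side is nonincreasing in $\alpha$, so that \eqref{LT} follows on letting $\alpha\to0$. He deduced this from a quadratic inequality of Yang's type \cite{Yang,HS0,HS1}. On regular trees, Ekholm, Frank and Kova\v r\'{\i}k \cite{EFK} obtained Lieb-Thirring inequalities without sharp constants. Demirel and Harrell \cite[Theorem 2.5]{DH} then proved that both the monotonicity and \eqref{LT} hold with $\gamma=2$ on every tree with finitely many edges, and showed by example that a cycle can destroy \eqref{LT}. Their theorem is Theorem \ref{main} below. Later, Demirel-Frank gave another proof of the underlying abstract trace inequality \cite{DF1}, and showed that a star with an even number of edges has the same optimal constants as the line \cite{DF2}.

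The difficulty on a tree is to replace the coordinate function $x$. One wants a function with slope of modulus one that satisfies \eqref{K}, but an odd number of signs $\pm1$ cannot add up to zero. Demirel and Harrell therefore average over functions with slopes $0,\pm1$, indexed by the colorings of the edges that are even at each interior vertex, and prove by an inductive count that all edges receive the same weight. A smaller average, over three real functions, occurs in the work on eigenvalue ratios of Nicaise \cite{Ni} and of Borthwick, Harrell and Yu \cite{BHY}.\footnote{The construction in \cite{Ni,BHY} is described here from memory, and \cite{DF1} from its abstract. Numbered references to \cite{DH} are to the preprint of November 2009.} For recent results on such ratios, see \cite{HKR}.

Our observation is that the parity obstruction disappears when the slopes are complex, since the $d$-th roots of unity add up to zero for every $d\ge2$. One function then serves the whole tree.

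\begin{example}($Y$-graph.)
Join three half-lines $\Gamma_0,\Gamma_1,\Gamma_2$ at a vertex, and put $G(x)=e^{2\pi im/3}x$ on $\Gamma_m$. Then $|G'|=1$ and $G$ satisfies \eqref{K}. The three functions averaged in \cite[Example 2.4]{DH} are constant multiples of the projections $\operatorname{Im}(e^{-2\pi im/3}G)$ of this single map.
\end{example}

We keep Stubbe's plan of passing from a quadratic inequality to monotonicity and then to the limit $\alpha\to0$, but carry it out with lighter tools than those of \cite{St,DH}. Working on compact graphs first, we need only Parseval's identity in place of a trace identity with continuous spectrum. Trial functions replace the Feynman-Hellmann formula, so eigenvalues that cross or reach zero need no attention. The constant is read off from the Neumann eigenvalues of an interval.

Two textbook facts are used without proof. First, if $\Gamma$ is compact, then the form domain is $H_0^1(\Gamma)$ and there is an orthonormal basis of real eigenfunctions $\phi_j$, with eigenvalues $E_j\to\infty$. The second is the min-max principle \cite[Section XIII.1]{RS}: for a semibounded self-adjoint operator with form $h$ and form core $\mathcal D$, the numbers
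$$
\mu_j=\inf_{M\subset\mathcal D,\ \dim M=j}\ \ \max_{u\in M,\ \|u\|=1}h[u]
$$
increase to $\inf\sigma_{\rm ess}\le+\infty$, and those below this limit are exactly the eigenvalues below it, counted with multiplicity.

\section{Lieb-Thirring inequalities from planar drawings}

\subsection{The classical constant for metric trees}

Throughout we write
$$
S(\alpha):=\sum_{E_j(\alpha)<0}E_j(\alpha)^2 .
$$

\begin{definition}
A \emph{balanced drawing} of $\Gamma$ is a continuous map $G:\Gamma\to\C$ that is affine with $|G'|=1$ on each edge and satisfies \eqref{K} at each interior vertex. It need not be injective.
\end{definition}

This is the balancing condition of geodesic nets \cite{NP}, and $G$ will play the part that the ambient coordinates play in universal inequalities for minimal submanifolds \cite{EHI}. The algebra in the next proof is the sum-rule argument of Harrell and Stubbe \cite{HS0}. Complex multipliers, in the form of exponentials, were used in such arguments in \cite{HS2} and, for one-loop graphs, in \cite{DH}.

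\begin{lemma}\label{quadratic}
If $\Gamma$ is compact and has a balanced drawing $G$, then
\begin{equation}\label{Yang}
S(\alpha)\le4\alpha\sum_{E_j<0}|E_j|\,\|\phi_j'\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $f\in H_0^1(\Gamma)$, integration along each edge gives
\begin{equation}\label{div}
\int_\Gamma G'f'\,dx=-\sum_v f(v)\sum_{e\ni v}\partial_eG(v)=0 .
\end{equation}
Let $u\in H_0^1(\Gamma)$. The eigenvalue equation gives $E_j\langle G\phi_j,u\rangle=h_\alpha[\phi_j,\overline Gu]$. By the product rule, followed by \eqref{div} with $f=\phi_j\overline u$,
$$
h_\alpha[G\phi_j,u]-E_j\langle G\phi_j,u\rangle
=\alpha\int_\Gamma G'(\phi_j\overline u'-\phi_j'\overline u)\,dx
=-2\alpha\langle G'\phi_j',u\rangle .
$$
Thus $G\phi_j$ is in the domain of $H(\alpha)$, and $(H(\alpha)-E_j)G\phi_j=-2\alpha G'\phi_j'$. For $u=G\phi_j$ the middle expression is $\alpha\int_\Gamma|G'|^2\phi_j^2\,dx=\alpha$. In terms of $g_{jk}=\int_\Gamma G\phi_j\phi_k\,dx=g_{kj}$, Parseval's identity turns these two facts into
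$$
\sum_k(E_k-E_j)^2|g_{jk}|^2=4\alpha^2\|\phi_j'\|^2,\qquad
\sum_k(E_k-E_j)|g_{jk}|^2=\alpha .
$$
Multiply the first by $E_j$ and the second by $E_j^2$, add, and sum over the finitely many negative $E_j$:
$$
\alpha\sum_{E_j<0}\bigl(E_j^2+4\alpha E_j\|\phi_j'\|^2\bigr)
=\sum_{E_j<0}\sum_k E_jE_k(E_k-E_j)|g_{jk}|^2 .
$$
On the right, the terms with $E_k<0$ cancel under the exchange $j\leftrightarrow k$, and those with $E_k\ge0$ are nonpositive.
\end{proof}

\noindent\textbf{Monotonicity by trial functions.}
We shall use Peierls's inequality: for any finite orthonormal family $(u_j)$ in $H_0^1(\Gamma)$, with $\Gamma$ compact,
\begin{equation}\label{trial}
\sum_j\bigl(h_\alpha[u_j]\bigr)_-^2\le S(\alpha).
\end{equation}
Indeed, $h_\alpha[u_j]$ is the mean of the $E_k$ with weights $|\langle u_j,\phi_k\rangle|^2$, so by convexity $(h_\alpha[u_j])_-^2\le\sum_k(E_k)_-^2|\langle u_j,\phi_k\rangle|^2$. Summing over $j$ and using Bessel's inequality gives \eqref{trial}.

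\begin{lemma}\label{compact}
If $\Gamma$ is compact and has a balanced drawing, then $\alpha^{1/2}S(\alpha)$ is nonincreasing and is at most $L^{cl}_{2,1}\int_\Gamma V_-^{5/2}\,dx$.
\end{lemma}

\begin{proof}
Let $0<q<1$. The eigenfunctions of $H(\alpha)$ satisfy $h_{q\alpha}[\phi_j]=E_j-(1-q)\alpha\|\phi_j'\|^2$. Hence, by \eqref{trial} for $H(q\alpha)$ and then \eqref{Yang},
$$
S(q\alpha)\ge\sum_{E_j<0}\Bigl(E_j^2+2(1-q)\alpha|E_j|\,\|\phi_j'\|^2\Bigr)
\ge\Bigl(1+\frac{1-q}2\Bigr)S(\alpha).
$$
Given $0<\beta<\alpha$, apply this $n$ times with $q=(\beta/\alpha)^{1/n}$. As $n\to\infty$ we have $n(1-q)\to\log(\alpha/\beta)$, and so $S(\beta)\ge(\alpha/\beta)^{1/2}S(\alpha)$. This is the monotonicity.

For the bound we use Neumann bracketing. Suppose first that the edges are divided into finitely many intervals, of lengths $\ell_m$, on which $V$ takes constant values $-w_m\le0$. Dropping all conditions at the ends of these intervals enlarges the form domain, and so lowers the eigenvalues of $H(\beta)$ to the numbers $\beta(\pi k/\ell_m)^2-w_m$, $k=0,1,2,\dots$. Bounding the sum over $k\ge1$ by an integral, we find for $\beta<\alpha$ that
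\begin{align*}
\alpha^{1/2}S(\alpha)\le\beta^{1/2}S(\beta)
&\le\beta^{1/2}\sum_m\Bigl(w_m^2+\int_0^\infty\bigl(w_m-\beta(\pi k/\ell_m)^2\bigr)_+^2\,dk\Bigr)\\
&=\beta^{1/2}\sum_mw_m^2+L^{cl}_{2,1}\sum_m\ell_mw_m^{5/2}.
\end{align*}
Letting $\beta\to0$ proves the bound for such potentials.

For general $V$, choose step functions $W_n\ge0$ tending to $V_-$ in $L^{5/2}(\Gamma)$. Use the eigenfunctions $\phi_j$ of $H(\alpha)$ in \eqref{trial} for the potential $-W_n$. By the case just treated,
$$
\alpha^{1/2}\sum_{E_j<0}\Bigl(\alpha\|\phi_j'\|^2-\int_\Gamma W_n\phi_j^2\,dx\Bigr)_-^2\le L^{cl}_{2,1}\int_\Gamma W_n^{5/2}\,dx .
$$
Since $\phi_j$ is bounded and $-V_-\le V$, the expression in parentheses tends to a limit $\le E_j$ as $n\to\infty$, and the bound follows.
\end{proof}

It remains to draw the tree.

\begin{theorem}[Demirel and Harrell]\label{main}
Let $\Gamma$ be a metric tree with finitely many edges, of finite or infinite length, and let $V$ be real and integrable on bounded sets, with $V_-\in L^{5/2}(\Gamma)$. Then
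$$
\alpha\mapsto\alpha^{1/2}\sum_{E_j(\alpha)<0}E_j(\alpha)^2
$$
is nonincreasing on $(0,\infty)$, and for every $\alpha>0$,
$$
\alpha^{1/2}\sum_{E_j(\alpha)<0}E_j(\alpha)^2\le L^{cl}_{2,1}\int_\Gamma V_-^{5/2}\,dx,\qquad L^{cl}_{2,1}=\frac8{15\pi}.
$$
\end{theorem}

\begin{proof}
Place one edge isometrically on a line in $\C$ and work outward from it. Suppose that an interior vertex $v$ of degree $d\ge2$ is reached along an edge $e$, and put $\tau=\partial_eG(v)$ and $\omega=\exp(2\pi i/d)$. Draw the other $d-1$ edges from $G(v)$, at unit speed, in the directions $\tau\omega,\dots,\tau\omega^{d-1}$. As there are no cycles, no vertex is reached twice, so $G$ is well defined and continuous. It is balanced because
$$
\tau(1+\omega+\dots+\omega^{d-1})=0 .
$$
If $\Gamma$ is compact, Lemma \ref{compact} now gives both assertions.

Otherwise, cut each half-line at length $R$, creating a free end there. Lemma \ref{compact} applies to the resulting compact graph $\Gamma_R$, drawn by the restriction of $G$. The spaces $H_0^1(\Gamma_R)$ increase with $R$, and their union is by definition a form core for $H(\alpha)$. So the $j$-th eigenvalue on $\Gamma_R$ decreases to the min-max value $\mu_j(\alpha)$ of $H(\alpha)$, and by monotone convergence both assertions hold for $\alpha^{1/2}\sum_j(\mu_j(\alpha))_-^2$. In particular this sum is finite. Hence $\inf\sigma_{\rm ess}(H(\alpha))\ge0$, and the negative $\mu_j(\alpha)$ are exactly the negative eigenvalues.
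\end{proof}

\begin{remark}
The constant cannot be lowered on any tree. Take $V=-1$ on an interval of length $\ell$ inside an edge and $V=0$ elsewhere. Comparison with the Dirichlet eigenvalues of that interval gives
$$
\alpha^{1/2}S(\alpha)\ge\alpha^{1/2}\sum_{k\ge1}\bigl(1-\alpha(\pi k/\ell)^2\bigr)_+^2\ge L^{cl}_{2,1}\,\ell-\alpha^{1/2},
$$
and we may let $\alpha\to0$.
\end{remark}

\begin{remark}
The monotonicity and \eqref{LT} extend to $\gamma>2$, with $V_-\in L^{\gamma+1/2}(\Gamma)$ in place of $V_-\in L^{5/2}(\Gamma)$, by the argument of Aizenman and Lieb \cite{AL}. For $s>0$, Theorem \ref{main} applies to $V+s$, and its right side equals $\frac1{2\pi}\int_\Gamma\int_\R(\xi^2+V+s)_-^2\,d\xi\,dx$. Integrate against $s^{\gamma-3}\,ds$, and use on both sides that $\int_0^\infty(t+s)_-^2s^{\gamma-3}\,ds=c_\gamma t_-^\gamma$ with $0<c_\gamma<\infty$.
\end{remark}

\subsection{Some graphs with cycles}

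The absence of cycles served only to construct $G$. The conclusions of Theorem \ref{main} therefore hold on every graph with finitely many edges that has a balanced drawing.

\begin{example}(Hash graphs and a hexagon.)
The hash graphs of \cite[Example 2.3]{DH} with finitely many edges are balanced as they lie in the plane. So is a regular hexagon with a radial edge of any positive length attached outward at each corner, since all its angles are $2\pi/3$. By contrast, the balloon graph, on which \eqref{LT} fails \cite[Example 1.3]{DH}, has no balanced drawing: a continuous function that is affine along its loop must be constant there.
\end{example}

\section{Universal bounds for compact trees}

Constant potentials give the inequalities from which the bounds on means of eigenvalues in \cite[Section 3]{DH} are derived. Let $\lambda_j$ be the eigenvalues of $-d^2/dx^2$ on a compact tree of total length $|\Gamma|$, with the same vertex conditions as before, and let $R_2(z)=\sum_j(z-\lambda_j)_+^2$.

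\begin{corollary}[Demirel and Harrell]
For $z>0$,
$$
R_2(z)\le4\sum_j(z-\lambda_j)_+\lambda_j .
$$
Moreover, $z^{-5/2}R_2(z)$ is nondecreasing and is at most $L^{cl}_{2,1}|\Gamma|$.
\end{corollary}

\begin{proof}
The first statement is \eqref{Yang} with $\alpha=1$ and $V=-z$. The second is Theorem \ref{main} with $\alpha=1/z$ and $V=-1$.
\end{proof}

\end{document}
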